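\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the regularizability criterion]{A short proof of the analytic regularizability criterion for strictly pseudoconvex CR-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Zaitsev proved that a smooth strictly pseudoconvex hypersurface is CR-diffeomorphic to a real-analytic one exactly when the $2$-jet of its formal Segre varieties, as a function of the $1$-jet, has a one-sided holomorphic extension. We give a short proof of this theorem. The space of leaves of the Segre foliation is replaced by one explicit transversal, and analyticity is obtained by reflecting a single function.
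\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the following question, posed in \cite{KZ}.

\smallskip

\noindent{\bf Problem 1.} Which smooth real hypersurfaces $M$ in a complex manifold $X$ are CR-diffeomorphic to real-analytic CR manifolds?

\smallskip

Such hypersurfaces are called {\em analytically regularizable}. Here and below, smooth means $C^\infty$. For strictly pseudoconvex $M$, Kossovskiy and Zaitsev \cite{KZ} answered the question by a holomorphic extension property, which they named Condition E. Our aim is a simpler proof of their result.

We first state it invariantly. Let $\dim X=n+1\ge2$, and let $J^{k,n}$ be the bundle of $k$-jets of complex hypersurfaces in $X$. Each point $q\in M$ has a formal Segre variety $Q_q$. The jets $j^1_qQ_q$ fill a submanifold $M_J\subset J^{1,n}$, on which we have the map
$$
s^{1,2}\colon M_J\to J^{2,n},\qquad j^1_qQ_q\mapsto j^2_qQ_q .
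$$
Write $\wh M$ for the preimage of $M$ in $J^{1,n}$.

\begin{theorem}[Kossovskiy--Zaitsev]\label{main0}
A smooth strictly pseudoconvex hypersurface $M\subset X$ is analytically regularizable if and only if, near each point of $M_J$, the map $s^{1,2}$ extends holomorphically to the pseudoconvex side of $\wh M$ and smoothly up to $\wh M$.
\end{theorem}

The difficulty lies in the sufficiency. The extension of $s^{1,2}$ defines a holomorphic foliation on one side of $\wh M$. In \cite[\S4]{KZ} this foliation is continued across $\wh M$, and its leaf space is shown to be a complex manifold with boundary. The leaf space is glued to the pseudoconvex side of $M$, the two structures being compared through real-analytic approximations of $M$. After an application of the Newlander--Nirenberg theorem, two families of one-sided Segre varieties and an adaptation of Webster's reflection \cite{We} produce an antiholomorphic involution. The edge-of-the-wedge theorem then extends this involution. The later paper \cite{KZ2} treats finite smoothness, which we do not consider, along the same route. We know of no other proof.

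From \cite{KZ} we keep the idea of changing the complex structure on the pseudoconcave side, as well as the two classical theorems just named. We need no continuation of the foliation, no leaf space, no approximation of $M$, no second Segre family and no involution. Instead, we extend the conjugate coordinates $\bar Z$ from $M_J$ to an almost holomorphic map $G$. This one map supplies a transversal to the foliation and a formula for the new complex structure, from which smoothness across $M$ is evident. If $F$ denotes the resulting coordinates, then $F$ and $\bar F$ both extend holomorphically from $M_J$ to the same wedge. Hence so do $\re F$ and $\im F$, and by reflection one of these $2n+2$ real functions is an analytic function of the others.

The auxiliary devices are known. Total reality of $M_J$ is due to Webster \cite{We}. Almost holomorphic extension from totally real manifolds goes back to \cite{HW}, and was combined with reflection arguments in \cite{NWY,PK}. Gluing complex structures that agree to high order along a hypersurface is also standard, see e.g.\ \cite{Ch}. Proposition~\ref{commute} and the argument of Section~\ref{nec} are essentially those of \cite{KZ}. We include their proofs, so that no result of \cite{KZ,KZ2} is used.

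\section{Condition E in local coordinates}

Let $M=\{\rho=0\}$ be a smooth strictly pseudoconvex hypersurface in a neighborhood $U$ of a point $p\in\C^{n+1}$. We choose coordinates $Z=(z,w)\in\C^n\times\C$ with $\rho_w\ne0$, and the sign of $\rho$ so that $U^+=\{\rho<0\}$ is the pseudoconvex side. Put $U^-=\{\rho>0\}$. Neighborhoods will be shrunk without comment. Set
$$
\theta_j=-\frac{\rho_{z_j}}{\rho_w},\qquad
\ell_j=\pd{}{z_j}+\theta_j\pd{}{w},\qquad j=1,\dots,n.
$$
The fields $\ell_j$ annihilate $\rho$ and span $T^{1,0}M$. They commute, because $[\ell_j,\ell_k]$ is a multiple of $\partial/\partial w$ that annihilates $\rho$.

The formal Segre variety $Q_q$ is the formal graph $w=w(z)$ solving $\rho(z,w,\bar q)=0$. Implicit differentiation shows that at $q$ we have $w_{z_j}=\theta_j$ and $w_{z_jz_k}=\Phi_{jk}$, where
\begin{equation}\label{Phi}
\Phi_{jk}:=\ell_j\theta_k=\frac1{\rho_w^3}
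\begin{vmatrix}0&\rho_{z_k}&\rho_w\\ \rho_{z_j}&\rho_{z_jz_k}&\rho_{z_jw}\\ \rho_w&\rho_{z_kw}&\rho_{ww}\end{vmatrix}.
\end{equation}
We work in the affine chart $E=\C^{2n+1}$ of $J^{1,n}$ with coordinates $(z,w,\xi)$, where $\xi$ represents the hyperplane $dw=\sum\xi_jdz_j$. Let $\pi(z,w,\xi)=(z,w)$ and
$$
\ph\colon M\to E,\quad \ph(q)=(q,\theta(q)),\qquad \wh p=\ph(p).
$$
Then $M_J=\ph(M)$. We write $\wh M$ and $\wh U^+$ for the parts of $\pi^{-1}(M)$ and $\pi^{-1}(U^+)$ in a small neighborhood of $\wh p$. Denote by $\A$ the algebra of germs at $\wh p$ of smooth functions on $E$ that are holomorphic in $\wh U^+$. Any function holomorphic in $\wh U^+$ and smooth up to $\wh M$ can be continued smoothly across $\wh M$, so the condition of \cite{KZ} reads as follows (cf.\ \cite[\S2.2]{KZ2}).

\begin{definition}
$M$ {\em satisfies Condition E at $p$} if each $\Phi_{jk}$ has the form $f\circ\ph$ with $f\in\A$.
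\end{definition}

The local form of Theorem~\ref{main0} is:

\begin{theorem}[Kossovskiy--Zaitsev]\label{main}
Let $M\subset\C^{n+1}$, $n\ge1$, be a smooth strictly pseudoconvex hypersurface and $p\in M$. Some neighborhood of $p$ in $M$ is smoothly CR-diffeomorphic to a real-analytic hypersurface in $\C^{n+1}$ if and only if $M$ satisfies Condition E at $p$.
\end{theorem}

Theorem~\ref{main0} follows from it by two classical facts. First, a real-analytic CR manifold of hypersurface type is locally a real-analytic hypersurface in $\C^{n+1}$ (see \cite{BER}), which gives the necessity. Second, smooth CR-diffeomorphisms between real-analytic strictly pseudoconvex hypersurfaces are real-analytic \cite{Le,Pi}. Hence the local maps of Theorem~\ref{main} form a real-analytic atlas on $M$ in which the CR-structure is real-analytic.

We close the section with some standard facts about $M_J$. On $\C TM$, the common kernel of $dz,dw$ is spanned by the $\bar\ell_k$. The matrix $(\bar\ell_k\theta_j)$ is invertible, since $\partial\rho([\bar\ell_k,\ell_j])=\rho_w\,\bar\ell_k\theta_j$ and the Levi form is nondegenerate. Thus $dz,dw,d\theta$ form a basis of $\C T^*M$, that is,
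\begin{equation}\label{tr}
TE=TM_J\oplus i\,TM_J\quad\text{along }M_J.
\end{equation}
A function or form is {\em flat} on a set if it vanishes there with all its derivatives. A smooth function $f$ near $\wh p$ is {\em almost holomorphic} if $\bar\partial f$ is flat on $M_J$. Such functions form an algebra that contains $\A$ and is closed under differentiation in $z,w,\xi$.

\begin{lemma}\label{ah}
The following hold near $p$ and $\wh p$.
\begin{enumerate}
\item[(a)] Every smooth function $u$ on $M$ equals $f\circ\ph$ for an almost holomorphic $f$. If $M$ and $u$ are real-analytic, $f$ can be taken holomorphic.
\item[(b)] An almost holomorphic function vanishing on $M_J$ is flat on $M_J$.
\item[(c)] A function in $\A$ vanishing on $M_J$ vanishes in $\wh U^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a smooth function $v$ on $\R^{2n+1}$, Borel's lemma gives a smooth $v^*(x+iy)$ whose Taylor series in $y$ is $\sum_\nu\partial^\nu v(x)(iy)^\nu/\nu!$. Then $\bar\partial v^*$ is flat on $\{y=0\}$. Let $\gamma$ be a local parametrization of $M$. By \eqref{tr}, $(\ph\circ\gamma)^*$ is a local diffeomorphism, and we take $f=(u\circ\gamma)^*\circ((\ph\circ\gamma)^*)^{-1}$. In the real-analytic case we use the sums of the series.

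(b) Along $M_J$ the differential $df$ is complex-linear and vanishes on $TM_J$, so it vanishes by \eqref{tr}. The derivatives of $f$ in $z,w,\xi$ therefore satisfy the same hypotheses as $f$, and we conclude by induction.

(c) For $q\in M$ the function $\xi\mapsto f(q,\xi)$ is holomorphic in a fixed ball containing $\theta(q)$, and is flat at $\theta(q)$ by (b). Hence $f=0$ on $\wh M$. The function equal to $f$ in $\wh U^+$ and to $0$ elsewhere is then holomorphic by Morera's theorem, so it vanishes identically.
\end{proof}

\section{The transformation rule for $\Phi$ and the necessity of Condition E}\label{nec}

Let $F=(F_1,\dots,F_{n+1})$ be a smooth CR-diffeomorphism of $(M,p)$ onto a real-analytic hypersurface $\wt M\subset\C^{n+1}$. We choose coordinates for $\wt M$ as in Section~2 and mark its objects by tildes. By Lemma~\ref{ah}(a), we may regard $\wt\Phi$ as a holomorphic function near $\wt\ph(F(p))$.

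By Lewy's extension theorem (see \cite{Bo}), smooth CR functions on $M$ extend locally to $U^+$, holomorphically and smoothly up to $M$. So we may assume that $F$ is smooth in $U$ and holomorphic in $U^+$. The complex-linear map $dF_p$ is invertible, as its image contains a real hyperplane.

Put $D_j=\partial/\partial z_j+\xi_j\,\partial/\partial w$. The matrix $(D_jF_k)_{j,k\le n}$ is invertible at $\wh p$, since $dF_p$ maps $T^{1,0}_pM$ onto $T^{1,0}_{F(p)}\wt M$. Thus the equations
$$
D_jF_{n+1}=\sum_{k=1}^nP_k\,D_jF_k,\qquad j=1,\dots,n,
$$
define functions $P_k\in\A$. The map $\xi\mapsto P(Z,\xi)$ is the projective action of $dF_Z$ on hyperplanes for $Z\in M$. Hence $\partial P/\partial\xi$ is invertible at $\wh p$, and $P\circ\ph=\wt\theta\circ F$ on $M$. Applying $\ell_j$ to this identity and using $F_*\ell_j=\sum_k(\ell_jF_k)\wt\ell_k$, we get
$$
D_jP_s+\sum_{r=1}^n\Phi_{jr}\pd{P_s}{\xi_r}=\sum_{k=1}^n(D_jF_k)\,\wt\Phi_{ks}(F,P)\quad\text{on }M_J.
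$$
Apart from the $\Phi_{jr}$, all functions here belong to $\A$. Solving this linear system for the $\Phi_{jr}$ gives Condition E. \qed

\section{The sufficiency of Condition E}

Assume now that $M$ satisfies Condition E at $p$, and write $\Phi_{jk}\in\A$ also for the extensions. We shall use two classical theorems.

\smallskip

\noindent{\bf Newlander--Nirenberg theorem} \cite{NN}. {\em Let $\eta=(\eta_1,\dots,\eta_N)$ be smooth complex $1$-forms near a point of $\R^{2N}$ such that $\eta,\bar\eta$ form a coframe and $d\eta_k\wedge\eta_1\wedge\dots\wedge\eta_N=0$ for all $k$. Then there is a smooth local diffeomorphism $F$ into $\C^N$ with $dF=C\eta$ for a smooth matrix function $C$.}

\smallskip

\noindent{\bf Edge-of-the-wedge theorem} (reflection form, see \cite{Ru}). {\em Let $\Gamma\subset\R^m$ be a nonempty open convex cone. Let $u$ be holomorphic in $\{x+iy:|x|,|y|<\delta,\ y\in\Gamma\}$, continuous up to $\{y=0\}$ and real there. Then $u(x)$ is real-analytic near $0$.}

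\subsection{The Segre vector fields in the space of $1$-jets}
Near $\wh p$ consider the smooth vector fields
$$
L_j=\pd{}{z_j}+\xi_j\pd{}{w}+\sum_{k=1}^n\Phi_{jk}\pd{}{\xi_k},\qquad j=1,\dots,n.
$$
If $f$ is almost holomorphic, then so is $L_jf$, and the chain rule together with \eqref{Phi} gives
\begin{equation}\label{Ll}
(L_jf)\circ\ph=\ell_j(f\circ\ph).
\end{equation}

\begin{proposition}\label{commute}
The fields $L_j$ commute in $\wh U^+$.
\end{proposition}

\begin{proof}
The coefficients of $[L_j,L_k]$ are the functions $[L_j,L_k]f\in\A$, where $f$ runs over the coordinates of $E$. They vanish on $M_J$ by \eqref{Ll}, as $[\ell_j,\ell_k]=0$. Now apply Lemma~\ref{ah}(c).
\end{proof}

For small $t\in\C^n$, let $e_t$ be the time-one flow of the real vector field
$$
Y_t=\sum_{j=1}^n(t_jL_j+\bar t_j\bar L_j).
$$
These flows are smooth in a full neighborhood of $\wh p$. As long as the trajectories stay in $\wh U^+$, the flows are holomorphic and commute.

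\subsection{A new complex structure on the pseudoconcave side}
We proceed in three steps.

\medskip

\noindent{\bf Step I: approximate first integrals.}
By Lemma~\ref{ah}(a), there is an almost holomorphic map $G$ with values in $\C^{n+1}$ such that
$$
G(\ph(q))=\bar q,\qquad q\in M.
$$
By \eqref{Ll} we have $L_jG=0$ on $M_J$, so $L_jG$ is flat on $M_J$ by Lemma~\ref{ah}(b). Define the $\C^{n+1}$-valued $(1,0)$-form
$$
\alpha=\partial G-\sum_{j=1}^n(L_jG)\,dz_j .
$$
Then
\begin{equation}\label{alpha}
\alpha(L_j)=0\ \text{ for all } j,\qquad \alpha-dG\ \text{ is flat on }M_J.
\end{equation}

The differential of $(z,G)$ at $\wh p$ is complex-linear. Its components restrict on $M_J\simeq M$ to $dz,d\bar z,d\bar w$, which are independent because $\rho_w\neq0$. So $(z,G)$, and hence $(z,\bar G)$, is a local diffeomorphism. In particular $\alpha_1,\dots,\alpha_{n+1}$ are independent near $\wh p$, and they span the annihilator of the bundle generated by the $L_j$ and $T^{0,1}E$. In $\wh U^+$ this bundle is involutive, since the $L_j$ are holomorphic and commute. Therefore
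\begin{equation}\label{frob}
d\alpha_k\wedge\alpha_1\wedge\dots\wedge\alpha_{n+1}=0\quad\text{in }\wh U^+.
\end{equation}

\medskip

\noindent{\bf Step II: a transversal and a wedge.}
For $\zeta=(\zeta',\zeta_{n+1})\in U$, let $\sigma(\zeta)$ be the point near $\wh p$ at which
$$
z=\zeta',\qquad \bar G=\zeta .
$$
The map $\sigma$ is smooth and equals $\ph$ on $M$. For $|t|<\varepsilon$ and $\zeta\in U$ put
$$
\Psi(t,\zeta)=e_t(\sigma(\zeta)).
$$

\begin{lemma}\label{wedge}
For $\varepsilon$ and $U$ small, $\Psi$ is a diffeomorphism onto a neighborhood of $\wh p$, and the wedge
$$
W=\{\Psi(t,\zeta):|t|<\rho(\zeta)\}
$$
lies in $\wh U^+$. In particular, $\sigma(U^-)\subset\wh U^+$.
\end{lemma}

\begin{proof}
Let $S=\{t=0,\ \rho(\zeta)=0\}$, so that $\Psi(S)=M_J$. We have $z\circ\Psi=\zeta'+t$. Since $\bar G\circ\sigma=\zeta$ and $Y_tG=0$ on $M_J$, we also have
\begin{equation}\label{dG}
d(\bar G\circ\Psi)=d\zeta\quad\text{at the points of }S.
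\end{equation}
Hence $\Psi$ is a local diffeomorphism.

The maps $\pi$ and $\bar G$ agree on $M_J$ and send it to $M$. Along $M_J$ the differential of $\pi$ is complex-linear, and that of $\bar G$ is antilinear. So $d\pi+d\bar G$ maps $TM_J$ into $TM$ and vanishes on $i\,TM_J$. By \eqref{tr}, the function $\rho\circ\pi+\rho\circ\bar G$ vanishes on $M_J$ together with its differential. In view of \eqref{dG}, Taylor's formula along $S$ gives
$$
\rho\bigl(\pi(\Psi(t,\zeta))\bigr)=-\rho(\zeta)+O\bigl(|t|^2+\rho(\zeta)^2\bigr).
$$
This is negative when $|t|<\rho(\zeta)$ and $\zeta$ is close to $p$.
\end{proof}

\noindent{\bf Step III: the new coordinates.}
Define a $\C^{n+1}$-valued $1$-form on $U$ by
$$
\eta=\begin{cases}d\zeta&\text{on }U^+\cup M,\\[2pt] \ol{\sigma^*\alpha}&\text{on }U^-.\end{cases}
$$
Since $G\circ\sigma=\bar\zeta$, we have
$$
\ol{\sigma^*\alpha}-d\zeta=\ol{\sigma^*(\alpha-dG)},
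$$
which is flat on $M$ by \eqref{alpha}. Thus $\eta$ is smooth in $U$, and $\eta,\bar\eta$ form a coframe near $p$. The identities $d\eta_k\wedge\eta_1\wedge\dots\wedge\eta_{n+1}=0$ are trivial on $U^+$. They hold on $U^-$ by \eqref{frob} and Lemma~\ref{wedge}, and on $M$ by continuity. The Newlander--Nirenberg theorem now gives a smooth diffeomorphism $F$ of $U$ onto an open set in $\C^{n+1}$ such that
\begin{equation}\label{F}
dF=C\,d\zeta\quad\text{on }U^+\cup M,\qquad\quad d\bar F=\bar C\,\sigma^*\alpha\quad\text{on }U^-.
\end{equation}
By the first equation, $F$ is holomorphic in $U^+$ and restricts to a CR-diffeomorphism of $M$ onto the smooth hypersurface $\wt M=F(M)$.

\subsection{End of proof of the main result}
It remains to prove that $\wt M$ is real-analytic. We first use the second equation in \eqref{F} to extend $\bar F$ from $M_J$ to the wedge. Define a smooth map $g$ near $\wh p$ by
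$$
g(\Psi(t,\zeta))=\ol{F(\zeta)}.
$$
Then $g\circ\ph=\bar F$ on $M$.

\begin{lemma}\label{g}
The map $g$ is holomorphic in $W$.
\end{lemma}

\begin{proof}
Fix $\zeta\in U^-$. The tangent space of $E$ at $\sigma(\zeta)$ is the direct sum of $\{Y_t:t\in\C^n\}$ and the image of $d\sigma$. The forms $dg$ and $\bar C(\zeta)\alpha$ both vanish on the first summand, and they agree on the second by \eqref{F}. So $dg$ is of type $(1,0)$ at $\sigma(\zeta)$.

Now let $|t|<\rho(\zeta)$. The trajectory $\Psi(st,\zeta)$, $0\le s\le1$, stays in $W\subset\wh U^+$. Hence, near $\sigma(\zeta)$, the map $e_t$ is biholomorphic and $e_t\circ e_{t'}=e_{t+t'}$ for small $t'$. By the definition of $g$, the last identity implies $g\circ e_t=g$ near $\sigma(\zeta)$. Therefore $dg$ is of type $(1,0)$ at $e_t(\sigma(\zeta))=\Psi(t,\zeta)$ as well.
\end{proof}

Put $m=2n+1$ and consider the $\C^{m+1}$-valued map
$$
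H=\Bigl(\frac{F\circ\pi+g}{2},\ \frac{F\circ\pi-g}{2i}\Bigr).
$$
It is smooth near $\wh p$ and holomorphic in $W$. Moreover, $H\circ\ph=(\re F,\im F)$ parametrizes $\wt M\subset\R^{m+1}$. After reordering the components and translating, we can write $H=(K,h)$, where $h$ is scalar, $K(\wh p)=0$, and $K|_{M_J}$ is a chart with values in $\R^m$.

As $\wh p$ lies in the closure of $W$, the differential $dK$ at $\wh p$ is complex-linear. Its image contains $\R^m$, so it is invertible. Thus $K=x+iy$ is a smooth coordinate system near $\wh p$, holomorphic in $W$, in which $M_J=\{y=0\}$. The function $u=h\circ K^{-1}$ is smooth near $0$, holomorphic in $K(W)$ and real on $\R^m$, and $\wt M$ is the graph of $u|_{\R^m}$.

Finally, we check that $K(W)$ contains a standard wedge. Regard $r=(\rho(\zeta),t)\in\R\times\C^n\simeq\R^m$ as a function of $(x,y)$ by means of $K\circ\Psi$. It is a submersion vanishing on $\{y=0\}$, so $r=\Lambda(x,y)y$ for a smooth invertible matrix $\Lambda$. Near $0$, the set $K(W)$ is given by the condition that $r$ lie in the open cone $\{(s,t):|t|<s\}$. By continuity of $\Lambda$, it contains
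$$
\{x+iy:|x|,|y|<\delta,\ y\in\Gamma\}
$$
for a small $\delta>0$ and a narrow open convex cone $\Gamma$ around $\Lambda(0,0)^{-1}(1,0)$. By the edge-of-the-wedge theorem, $u|_{\R^m}$ is real-analytic near $0$. Hence $\wt M$ is real-analytic near $F(p)$, and Theorem~\ref{main} is proved. \qed

\begin{remark}
In this section the Levi form was used only through \eqref{tr}. So the same proof shows that a smooth Levi-nondegenerate hypersurface of any signature is locally analytically regularizable whenever $\Phi$ extends to one of the two sides of $\wh M$, holomorphically and smoothly up to $\wh M$.
\end{remark}

\begin{thebibliography}{NWY}

\bibitem[BER]{BER} M.~S. Baouendi, P. Ebenfelt, L.~P. Rothschild, {\em Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem[Bo]{Bo} A. Boggess, {\em CR Manifolds and the Tangential Cauchy--Riemann Complex}, CRC Press, 1991.

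\bibitem[Ch]{Ch} J.-H. Cheng, {\em Flows and a tangency condition for embeddable CR structures in dimension 3}, arXiv:1305.4451.

\bibitem[HW]{HW} L. H\"ormander, J. Wermer, {\em Uniform approximation on compact sets in $\C^n$}, Math. Scand. 23 (1968), 5--21.

\bibitem[KZ]{KZ} I. Kossovskiy, D. Zaitsev, {\em Real-analytic coordinates for smooth strictly pseudoconvex CR-structures}, arXiv:1906.09989.

\bibitem[KZ2]{KZ2} I. Kossovskiy, D. Zaitsev, {\em Sphericity and analyticity of a strictly pseudoconvex hypersurface in low regularity I}, arXiv:2506.20177.

\bibitem[Le]{Le} H. Lewy, {\em On the boundary behavior of holomorphic mappings}, Accad. Naz. Lincei 35 (1977), 1--8.

\bibitem[NN]{NN} A. Newlander, L. Nirenberg, {\em Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.

\bibitem[NWY]{NWY} L. Nirenberg, S. Webster, P. Yang, {\em Local boundary regularity of holomorphic mappings}, Comm. Pure Appl. Math. 33 (1980), 305--338.

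\bibitem[Pi]{Pi} S.~I. Pinchuk, {\em On the analytic continuation of holomorphic mappings}, Math. USSR-Sb. 27 (1975), 375--392.

\bibitem[PK]{PK} S.~I. Pinchuk, S.~V. Khasanov, {\em Asymptotically holomorphic functions and their applications}, Mat. Sb. 134 (1987), 546--555.

\bibitem[Ru]{Ru} W. Rudin, {\em Lectures on the Edge-of-the-Wedge Theorem}, CBMS Regional Conference Series in Mathematics 6, Amer. Math. Soc., 1971.

\bibitem[We]{We} S.~M. Webster, {\em On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}

\end{document}
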